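\documentclass[a4paper,12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{reftheorem}{Theorem}
\renewcommand{\thereftheorem}{\Alph{reftheorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Degree conditions on a proportion of the vertices\\
for the existence of admissible paths and cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chiba, Ota and Yamashita proved that two vertices of a $2$-connected graph are joined by $k$ paths whose lengths form an arithmetic progression with difference one or two, provided that all but one of the other vertices have degree at least $k+1$. We show that it suffices for a proportion $1/2+C/k$ of the vertices to have degree at least $k+1$, where $C$ is an absolute constant. We deduce that a proportion $2/3+C/k$ forces $k$ such cycles in an arbitrary graph. Both proportions are best possible apart from the value of $C$.

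\medskip\noindent
\textit{Keywords}: Path length, Cycle length, Degree condition\\
\textit{AMS Subject Classification}: 05C38
\end{abstract}

\section{Introduction}

We work with finite simple graphs. A sequence of paths or cycles is \textit{admissible} if their lengths are at least two and form an arithmetic progression with common difference one or two. Gao, Huo, Liu and Ma settled several conjectures on cycle lengths, among them two of Thomassen, by means of the following theorem.

\begin{reftheorem}[Gao et al.~\cite{GHLM}]\label{thm:GHLM}
Let $k\ge1$, and let $x,y$ be distinct vertices of a $2$-connected graph $G$. If all other vertices have degree at least $k+1$, then $G$ contains $k$ admissible $(x,y)$-paths.
\end{reftheorem}

Chiba, Ota and Yamashita showed that one more vertex may have small degree.

\begin{reftheorem}[Chiba, Ota, Yamashita~\cite{COY}]\label{thm:COY}
Let $k\ge1$, and let $x,y$ be distinct vertices of a $2$-connected graph $G$ of order at least four. If all but at most one of the other vertices have degree at least $k+1$, then $G$ contains $k$ admissible $(x,y)$-paths.
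\end{reftheorem}

It is natural to ask how many exceptional vertices can be allowed. If only one long path is required, the answer is known.

\begin{reftheorem}[Li, Ning~\cite{LN}]\label{thm:LN}
Let $x,y$ be distinct vertices of a $2$-connected graph $G$ of order $n$. If at least $(n-1)/2$ other vertices have degree at least $k+1$, then $G$ contains an $(x,y)$-path of length at least $k+1$.
\end{reftheorem}

Our main result says that almost the same hypothesis gives the whole admissible sequence.

\begin{theorem}\label{thm:paths}
There is a constant $C$ with the following property. Let $k\ge1$, and let $x,y$ be distinct vertices of a $2$-connected graph $G$ of order $n$. If at least $(\frac12+\frac Ck)n$ vertices have degree at least $k+1$, then $G$ contains $k$ admissible $(x,y)$-paths.
\end{theorem}

Thus, for large $k$, the single exceptional vertex of Theorem~\ref{thm:COY} can be replaced by almost half of the vertices. The term $C/k$ is necessary, so the exact analogue of Theorem~\ref{thm:LN} is false. To see this, let $k\ge3$ and take $t\ge k+1$ disjoint copies of $K_{k-1,k-1}$. To the $i$th copy add adjacent vertices $x_i,y_i$, both joined to all vertices of the same part. Join a new vertex $x$ to every $x_i$ and a new vertex $y$ to every $y_i$. The $(x,y)$-paths have lengths $3,4,6,\dots,2k$, so no $k$ of them are admissible. The graph is $2$-connected of order $n=2kt+2$, and $(k+1)t+2>(\frac12+\frac1{2k})n$ vertices have degree at least $k+1$.

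For cycles, the study of exceptional vertices began with Bondy and Vince~\cite{BV}, who proved the case $k=2$ of the next theorem.

\begin{reftheorem}[Chiba, Ota, Yamashita~\cite{COY}]
For $k\ge2$, a graph of order at least three contains $k$ admissible cycles if at most two of its vertices have degree at most $k$.
\end{reftheorem}

For $k=2$, Gao and Ma~\cite{GM} confirmed a conjecture of Bondy and Vince by allowing $m$ exceptional vertices in graphs of order at least $5m^2$, and they suggested that a linear bound may hold. For general $k$, recent work lowers the minimum degree to $k$ apart from explicit exceptions~\cite{BGLP,LMZ}, or uses the number of edges instead~\cite{Lin}. We obtain the following from Theorem~\ref{thm:paths}.

\begin{theorem}\label{thm:cycles}
There is a constant $C'$ with the following property. Let $k\ge1$. If at least $(\frac23+\frac{C'}k)n$ vertices of a graph of order $n\ge1$ have degree at least $k+1$, then the graph contains $k$ admissible cycles.
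\end{theorem}

In particular, for large $k$ the analogue of the Bondy--Vince conjecture holds for graphs of order at least $4m$. Theorem~\ref{thm:cycles} is also sharp apart from the constant. Take $t$ copies of $K_{k,k+1}$, and join consecutive copies by independent edges between their larger parts, one edge for each pair. Attach a pendant vertex to every remaining vertex of the larger parts. The cycle lengths are $4,6,\dots,2k$, and the proportion of vertices of degree $k+1$ tends to $\frac23+\frac1{3k}$ as $t\to\infty$.

Our constants are large, and the two theorems say nothing for small $k$. For $k=2$, Theorem~\ref{thm:COY} admits no second exceptional vertex, however large the order is. Indeed, take disjoint $4$-cycles $a_ic_ib_id_i$ $(1\le i\le t)$ and add the edges $c_ia_{i+1}$ and $d_ib_{i+1}$ $(i<t)$. Only $a_1,b_1,c_t,d_t$ have degree two, and all $(a_1,b_1)$-paths have length $2$ modulo $4$. We do not know whether a linear number of exceptional vertices can be allowed for every $k\ge3$.

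In Section~\ref{sec:pre}, we state a rooted version of Theorem~\ref{thm:paths} and introduce certain highly connected subgraphs, called clusters. In Section~\ref{sec:proof}, we prove the rooted version, first for graphs with one cluster and then in general, and we end with the proof of Theorem~\ref{thm:cycles}. We use the rotations of P\'osa~\cite{Posa}, and a fixed subgraph that adjusts path lengths, in the spirit of the cores of \cite{LM,GHLM,COY,LMZ}.

\section{Preliminaries}\label{sec:pre}

\subsection{Admissible paths in rooted graphs}

For distinct vertices $x,y$ of $G$, the \textit{rooted graph} $(G,x,y)$ is \textit{$2$-connected} if $G+xy$ is $2$-connected. Theorem~\ref{thm:paths} is a special case of the following.

\begin{theorem}\label{thm:rooted}
There is a constant $C$ such that, for every $k\ge1$, a $2$-connected rooted graph $(G,x,y)$ of order $n$ contains $k$ admissible $(x,y)$-paths whenever at least $(\frac12+\frac Ck)n$ vertices have degree at least $k+1$.
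\end{theorem}

Besides Theorem~\ref{thm:GHLM} and Menger's theorem, we use these known results.
\begin{enumerate}[label=(K\arabic*)]
\item\label{EG} A graph of order $n$ with no path of length $m$ has at most $(m-1)n/2$ edges~\cite{EG}.
\item\label{KST} For fixed $t$, a graph of order $n$ without $K_{t,t}$ has $o(n^2)$ edges~\cite{KST}.
\item\label{Mader} A graph of average degree at least $4m$ has an $m$-connected subgraph~\cite{Mader}.
\item\label{HT} Any $m$ independent edges of an $(m+1)$-connected graph lie on a cycle~\cite{HT}.
\item\label{Ver} Let $\Theta$ be a cycle with a chord, and let $(A,B)$ be a nontrivial partition of its vertices. Unless $\Theta$ is bipartite with parts $A$ and $B$, it has paths of every positive length less than $|V(\Theta)|$ with one end in $A$ and the other in $B$~\cite{V}.
\end{enumerate}

\subsection{Terminology and notation}

We write $|G|$ for the order of $G$, and $N(I)$ for the set of vertices outside $I$ with a neighbor in $I$. The length of a path $P$ is $\ell(P)$, and its subpath from $u$ to $v$ is $uPv$. Disjoint means vertex-disjoint. A length \textit{occurs} if some $(x,y)$-path has that length.

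By increasing $C$ and $C'$, we can make our theorems vacuous for any bounded range of $k$. Hence \emph{we always assume that $k$ is sufficiently large in terms of the constants chosen}. The word ``bounded'' and the symbol $O(1)$ refer to bounds depending only on these constants.

\subsection{The concept of clusters}

Let $0<\alpha\le1/100$. An \textit{$\alpha$-cluster} is a graph of connectivity at least $\alpha k$ and order at most $k/\alpha$. A cluster $D$ is \textit{$\gamma$-rich} if its average degree is at least $k/4$ and, whenever $|X|\le\sqrt k$, any two vertices of $D-X$ are joined in $D-X$ by at least $(1-\gamma)k$ admissible paths.

A connected graph of order $n$ and minimum degree $\delta$ has diameter at most $3n/\delta$. So if $D$ is an $\alpha$-cluster and $|X|\le\sqrt k$, then $D-X$ has diameter at most $6/\alpha^2$. We can therefore join a bounded number of pairs of vertices, one after another, by disjoint paths of bounded length in $D$ that avoid a given bounded set of other vertices. We call this \textit{routing} in $D$.

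\begin{lemma}\label{lem:short}
For $\alpha>0$ and $m\ge0$ there is $\kappa=\kappa(\alpha,m)$ with the following property. Let $D\subseteq G$ have order at most $k/\alpha$ and minimum degree at least $\alpha k$. Let $R$ be a path of $G$ with $m$ marked edges and at least $\kappa$ vertices in $D$. Then some shorter path with the same ends contains the marked edges. If $m=0$ and $R\subseteq D$, it can be chosen in $D$ with length at least $\ell(R)-\kappa$.
\end{lemma}

\begin{proof}
Put $t=\lceil2/\alpha^2\rceil$ and $\beta=1/(\alpha t^2)$. By inclusion--exclusion, two of any $t$ vertices of $D$ have at least $\beta k$ common neighbors in $D$. The marked edges cut $R$ into $m+1$ segments. If $\kappa$ is large, one segment contains $3t$ vertices of $D$. Among the first $3t$ of them we find $p,p'$ with $\beta k$ common neighbors in $D$ and $\ell(pRp')\ge3$.

A common neighbor outside $R$ gives a shortcut. Otherwise two common neighbors $q,q'$ lie in one segment and on one side of $pRp'$, say in the order $p,p',q,q'$. Then we replace $pRq'$ by $p\,qRp'\,q'$. If $m=0$ and $R\subseteq D$, then $\ell(pRp')<3t$, and we can choose $q,q'$ with $\ell(qRq')\le3/(\alpha\beta)$.
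\end{proof}

\begin{lemma}\label{lem:series}
For $1\le i\le m$, where $m$ is bounded, let $D_i$ be an $\alpha_i$-cluster in $G$. Suppose that the $D_i$ are disjoint and some $(x,y)$-path contains an edge of each. Then $G$ contains at least $\sum_i\alpha_ik/2$ admissible $(x,y)$-paths. If $D_1$ is $\gamma$-rich, the first term can be replaced by $(1-\gamma)k$.
\end{lemma}

\begin{proof}
Fix an edge $f_i$ of $D_i$ on the given path, and take a shortest $(x,y)$-path $R$ through all $f_i$. By Lemma~\ref{lem:short}, $R$ has $O(1)$ vertices in each $D_i$. Delete them from $D_i$, except for the ends of $f_i$. By Theorem~\ref{thm:GHLM}, these ends are still joined by at least $\alpha_ik/2+1$ admissible paths, and by at least $(1-\gamma)k$ if $D_i$ is $\gamma$-rich. We can substitute such paths for the $f_i$ independently. The sum of two progressions with differences in $\{1,2\}$ and with $s$ and $t$ terms contains such a progression with $s+t-1$ terms, so the lemma follows.
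\end{proof}

The next proof adapts the breadth-first search argument of Verstra\"ete~\cite{V} to rooted graphs.

\begin{lemma}\label{lem:exist}
For $\eta>0$ there is $\alpha$ with the following property. If a $2$-connected rooted graph $(G,x,y)$ does not contain $k$ admissible $(x,y)$-paths, then every subgraph of average degree at least $\eta k$ contains an $\alpha$-cluster.
\end{lemma}

\begin{proof}
Fix a breadth-first search tree of $G$ from $x$, with levels $V_0,V_1,\dots$. Divide the given subgraph into the graphs inside one level and those between consecutive levels. Each vertex lies in at most three of them, so one has at least $\eta k/6$ edges per vertex. It contains a bipartite graph $B$ of minimum degree at least $d=\eta k/12$, with one part in some $V_i$ and the other in $V_i\cup V_{i+1}$.

Choose a longest path $v_0\cdots v_m$ of $B$ and an edge $v_jv_m$ of $B$ with $j$ as small as possible. Let $\Theta$ be the cycle $v_j\cdots v_mv_j$ together with a chord at $v_m$. For each neighbor $v_p$ of $v_m$ in $B$, the path $v_0\cdots v_pv_m\cdots v_{p+1}$ is also longest, so all neighbors of $v_{p+1}$ in $B$ lie in $\Theta$. Thus $V(\Theta)$ spans at least $d^2/2$ edges of $B$. If $|\Theta|\le2k+1$, then \ref{Mader} gives the required cluster.

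Suppose that $|\Theta|\ge2k+2$. Let $U$ consist of the vertices of $\Theta$ in the first part of $B$, and let $T$ be the smallest subtree of the search tree containing $U$. Its root $z$ has at least two children in $T$, and $V(T)\cap V(\Theta)=U$. The search tree joins $x$ to $z$ without otherwise meeting $T\cup\Theta$. By the augmenting path form of Menger's theorem, there are two disjoint paths from $\{x,y\}$ to $T\cup\Theta$, meeting it only in their last vertices, one of which is $z$. Let $w$ be the other. It suffices to find $k$ admissible $(z,w)$-paths in $T\cup\Theta$.

If $w\in V(\Theta)$, descend from $z$ to any vertex of $U\sm\{w\}$ and follow the cycle to $w$ in a fixed direction. Otherwise, the descendants of $w$ in $U$ form a nonempty proper subset $A$ of $U$. By \ref{Ver}, $\Theta$ has paths of lengths $2,4,\dots,2k$ from $A$ to $U\sm A$. Extend them in $T$ to $w$ and $z$, respectively. Both constructions give $k$ admissible paths, a contradiction.
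\end{proof}

The last lemma is a variant of Mader's argument for \ref{Mader}.

\begin{lemma}\label{lem:conn}
Let $0<\delta\le1/10$, $1/2\le\rho\le1$ and $k/2\le d\le k$. If at least $\rho|G|>0$ vertices of $G$ have degree at least $d$, then $G$ has a subgraph $G'$ of connectivity at least $\delta k/10$ in which at least $(\rho-\delta)|G'|$ vertices have degree at least $d-\delta k$.
\end{lemma}

\begin{proof}
Let $\varphi$ be $0$ on $[0,d-\delta k]$, be $1$ on $[d,\infty)$, and be linear in between. Put $\Phi(G')=\sum_v\varphi(\deg_{G'}(v))-\rho|G'|$. Choose a subgraph $G'$ of least order with $|G'|\ge\delta k/2$ and $\Phi(G')\ge-\delta k/5$; the graph $G$ has these properties. Then $|G'|>d-\delta k\ge2k/5$, since otherwise $\Phi(G')=-\rho|G'|\le-\delta k/4$.

Deleting a vertex of degree at most $\delta k/2$ does not decrease $\Phi$, so there is no such vertex. Suppose that a set $X$ with $|X|<\delta k/10$ separates $G'$ into proper induced subgraphs $G_1,G_2$ meeting in $X$. Both have order at least $\delta k/2$, and $\Phi(G_1)+\Phi(G_2)\ge\Phi(G')-2|X|\ge-2\delta k/5$. This contradicts minimality. Finally, $\Phi(G')\ge-\delta|G'|$ gives the statement on degrees.
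\end{proof}

\section{Proof of Theorem~\ref{thm:rooted}}\label{sec:proof}

\subsection{Graphs with one cluster}

\begin{proposition}\label{prop}
For every $\alpha$ there is $C_0$ with the following property. Let $(G,x,y)$ be a $2$-connected rooted graph without $k$ admissible $(x,y)$-paths, and let $D$ be an $\alpha$-cluster in $G$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $G=D$, then at most $|G|/2+C_0$ vertices have degree at least $k+\sqrt k$.
\item If $D$ is $\frac1{200}$-rich and every subgraph of $G-V(D)$ has average degree less than $k/100$, then at most $|G|/2+C_0$ vertices have degree at least $k+1$.
\end{enumerate}
\end{proposition}

\noindent\textit{Proof.}
We treat both parts together, and may assume that $D$ is induced. Call a vertex \textit{heavy} if it has degree at least $k+\sqrt k$ in (a), or at least $k+1$ in (b). Let $h$ be the number of heavy vertices and $n=|G|$. We must show that $2h-n\le O(1)$. Put
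\begin{gather*}
\lambda=\lceil6/\alpha^2\rceil+4,\qquad \omega=\lceil100\lambda/\alpha\rceil,\\
c_1=\lceil40/\alpha\rceil(2\omega+2),\qquad J=2c_1+\kappa(\alpha/2,0).
\end{gather*}
We first construct a path whose length can be adjusted, and then extend it as far as possible.

Choose disjoint paths $P_x,P_y$ from $x,y$ to $D$ of least total length $L_0$. Let $u,v$ be their last vertices, and put $D'=D-\{u,v\}$. A vertex $w$ is \textit{near} if it has a \textit{fan}: at least $\alpha k$ paths of lengths between $1$ and $4$ from $w$ to $D$, disjoint apart from $w$ and with no inner vertex in $D$. All vertices of $D$ are near.

Let $K_0$ consist of the last seven vertices of $P_x$ and of $P_y$ (all of them if there are fewer). By minimality, $K_0$ contains each vertex of $P_x\cup P_y$ joined to $D'$ by a path of length at most $6$ with no other vertex in $P_x\cup P_y$. Applied to final segments, this shows that at most $14$ paths of a fan of $w$ meet $P_x\cup P_y$ outside $w$. Hence
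\begin{equation}\label{K}
\parbox{0.84\textwidth}{a vertex of $P_x\cup P_y$ lies in $K_0$ if it is near, or is joined to a near vertex by a path of length at most $2$ with no other vertex in $P_x\cup P_y$.}
\end{equation}

Let $D^+\supseteq D'$ be induced by the vertices outside $P_x\cup P_y$ with at least $\alpha k/2$ neighbors in $D'$. Put $\sigma=2$ if $D^+$ is bipartite. Otherwise put $\sigma=1$, and let $\Gamma$ be a shortest odd cycle of $D^+$. Its length is bounded, since $D^+$ has bounded diameter.

By \ref{KST} and routing in $D'$, we can complete $P_x\cup P_y$ to an $(x,y)$-path $P_0$ by adding $O(1)$ vertices, so that $P_0$ has the following disjoint subpaths:
\begin{itemize}
\item a Hamilton path of a copy of $K_{J+1,J+1}$ in $D'$;
\item a path of length three in $D'$, whose middle edge we call $ab$;
\item if $\sigma=1$, an arc of $\Gamma$ of length $(|\Gamma|+1)/2$; no other vertex of $\Gamma$ lies in $P_0$.
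\end{itemize}
Let $F$ be $V(P_0)$, together with $V(\Gamma)$ if $\sigma=1$. Put $K=K_0\cup(F\sm V(P_x\cup P_y))$ and $c=|K|=O(1)$.

An $(a,b)$-path $R$ is \textit{usable} if it meets $F$ only in $a$ and $b$. Substituting $R$ for $ab$, and taking shortcuts in $K_{J+1,J+1}$ and $\Gamma$, we see that the lengths $\ell(P_0)+\ell(R)-1-\sigma i$ occur for $0\le i\le J$. Let $L$ be largest such that all of $\ell(P_0),\ell(P_0)+\sigma,\dots,L$ occur, and put $q=L-\ell(P_0)+1$. Then $q\le\sigma(k-2)+1$. Since $L+\sigma$ does not occur,
\begin{equation}\label{gap}
\text{no usable path $R$ has $\ell(R)\equiv1\pmod\sigma$ and $q<\ell(R)\le q+J$.}
\end{equation}

\begin{claim}\label{cl:parity}
Suppose that $\sigma=2$ in \textup{(b)}. If an $(x,y)$-path $R$ contains an edge of $D'$ and has at most $k/10$ vertices outside $V(D)\cup F$, then $\ell(R)\equiv L\pmod2$.
\end{claim}

\begin{proof}
Call a path with ends in $D'$ \textit{twisted} if its parity differs from that of the paths of $D'$ with the same ends. Let $p_1,p_2$ be the first and last vertices of $R$ in $D'$. If $p_1Rp_2$ is not twisted, replace it by routing in $D'$. Otherwise it has a twisted subpath with no inner vertex in $D'$. Keep this subpath and replace the rest of $p_1Rp_2$, which includes an edge of $D'$, by routing.

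We obtain a path $R_1$ with the parity of $R$, with $O(1)$ vertices in $D$, and with $L_0\le\ell(R_1)\le L_0+k/10+O(1)$. We can route it through an edge $f$ of $D'$ disjoint from $P_0$. Obtain $R_2$ from $P_0$ by rerouting $ab$ through $f$ in $D'$. By richness, $f$ can be replaced in both $R_1$ and $R_2$ by the same $0.995k$ admissible paths in $D'$, and their common difference is two. If the claim fails, then $|\ell(R_1)-\ell(R_2)|$ is odd and at most $k/9$. Hence $k$ consecutive lengths occur, a contradiction.
\end{proof}

Among the usable paths with $\ell(Q)\le q$ and $\ell(Q)\equiv1\pmod\sigma$, choose $Q$ maximizing
\[
\psi(Q)=2|Q|+|V(Q)\cap V(D)|.
\]
Then $|Q|\le\sigma k$. Let $P$ be $P_0$ with $ab$ replaced by $Q$, so that $\ell(P)\le L$. Put $Z=V(G)\sm(F\cup V(Q))$.

\begin{claim}\label{cl:Q}
The path $Q$ has at least $\alpha k/2$ vertices in $D$ and at most $k/20$ outside $D$. In \textup{(b)}, $|Q|\ge0.995\sigma k$.
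\end{claim}

\begin{proof}
Let $D''=D-(F\sm\{a,b\})$. If $\sigma=2$, all its $(a,b)$-paths have odd length. By Lemma~\ref{lem:short}, each $(a,b)$-path of $D''$ can be shortened to length at most $J$ in steps of size at most $J$. By \eqref{gap}, it therefore has length at most $q$.

In (a), Theorem~\ref{thm:GHLM} gives such a path of order at least $\alpha k/2$, which suffices. In (b), richness gives one of order at least $0.995\sigma k$. Thus
$3|Q|-|V(Q)\sm V(D)|=\psi(Q)\ge2.985\sigma k$,
and the claim follows from $|Q|\le\sigma k$.
\end{proof}

We record the way in which the choice of $Q$ will be used:
\begin{equation}\label{max}
\parbox{0.84\textwidth}{no usable path has $i\le J$ vertices outside $Q$ and omits $j$ vertices of $Q$, where $2i>3j$.}
\end{equation}
Indeed, if $\sigma=2$, such a path has odd length, by Claim~\ref{cl:parity} in (b) and because $D'$ is bipartite in (a). So its length is at most $q$ by \eqref{gap}, while its value of $\psi$ is at least $\psi(Q)+2i-3j$.

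If $\sigma=2$, color $P$ alternately and call the two colors \textit{classes}. A path of length at most $6$ with ends in $Q$ and inner vertices in $Z$ has even length exactly when its ends are in the same class. In (a) this is clear. In (b) it holds even if one end lies in $P-V(Q)$: use the path as a shortcut for $P$, note that an edge of $D'$ next to $a$ or $b$ is retained, and apply Claim~\ref{cl:parity}. A vertex of $Z$ with two neighbors in $Q$ is placed in the class opposite to theirs. Then no class contains an edge, in the graph induced by $Q$ and these vertices. We refer to these facts as \textit{parity}. If $\sigma=1$, all vertices form one class, regarded as opposite to itself.

Let $H$ be the set of near heavy vertices outside $F$, and put $r(w)=|N(w)\cap Z|$. By \eqref{K}, a vertex of $H$ has at most $c$ neighbors in $F$. Each class has at most $k$ vertices in $Q$. Hence, for $w\in H$ having a class,
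\begin{equation}\label{miss}
\text{$w$ is nonadjacent to at most $r(w)+c$ vertices of $Q$ in the opposite class.}
\end{equation}
In (a), the same count gives $r(w)\ge2$ for all $w\in H$.

\begin{claim}\label{cl:sparse}
If every edge of a graph $G'\subseteq G[Z]$ has a near end, then $G'$ has at most $c_1|G'|$ edges.
\end{claim}

\begin{proof}
Let $w\in Z$ be near. All but $O(1)$ paths of its fan avoid $F$. By Menger's theorem, $D-F-w$ has at least $\alpha k/3$ disjoint paths from their ends to $Q$. At least $\alpha k/6$ of these have order at most $6/\alpha^2$. Concatenating and stopping at $Q$, we obtain $\alpha k/6$ paths of length at most $\lambda$ from $w$ to $Q$, disjoint apart from $w$ and with inner vertices in $Z$.

If the claim fails, $G'$ has a path $T$ of length $c_1$ by \ref{EG}. Choose $\lceil40/\alpha\rceil$ near vertices on $T$ at mutual distances at least $2\omega$ along $T$. For each of them, at least $\alpha k/7$ of its paths to $Q$ avoid the rest of $T$. Divide $Q$ into at most $3k/\omega$ intervals of at most $\omega$ vertices. For each chosen vertex, at least $\alpha k/(10\omega)$ intervals contain more than $\lambda$ ends of these paths.

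Thus two chosen vertices share such an interval, and they have disjoint paths ending in it. Replace the part of $Q$ between these ends by the two paths and the segment of $T$ joining them. This contradicts \eqref{max}, with $2\omega\le i\le J$ and $j\le\omega$.
\end{proof}

The next claim is where the exact bound $k+1$ is used.

\begin{claim}\label{cl:tight}
There is a bounded set $X_0$ such that the following hold for $w\in H\sm X_0$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $r(w)\ge1$.
\item Let $\sigma=2$ and $N(w)\cap Z=\{p\}$. Let $Q'$ be a usable path of length $\ell(Q)$ that avoids $w$ and $p$, contains $N(w)\cap V(Q)$, and has $O(1)$ vertices outside $Q$. Then $p$ has a neighbor outside $F\cup V(Q')\cup\{w\}$.
\end{enumerate}
\end{claim}

\begin{proof}
Call $w\in H$ \textit{tight} if $r(w)\le1$. We may assume that a tight vertex exists, so we are in (b). If $\sigma=1$, then by \eqref{miss} and Claim~\ref{cl:Q}, each tight vertex lies in $D^+$ and is adjacent to two consecutive vertices of $Q$ in $D'$. Hence $\Gamma$ is a triangle, and tight vertices lie in $Q$ by \eqref{max}. For either value of $\sigma$, we thus have $F\cup V(Q)=V(P)$.

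Put $t=(c+2)^2$. Let $X_0$ consist of the tight vertices with a neighbor in $P$ that is adjacent to fewer than $t$ tight vertices. If a class contains at least $2t$ tight vertices, then by \eqref{miss} at most $2(c+1)$ vertices of $Q$ in the opposite class are adjacent to fewer than $t$ of them. The neighbors of tight vertices in $F$ lie in $K$. Hence $X_0$ is bounded.

Let $w\notin X_0$ be tight. Let $R$ be an $(x,y)$-path containing $F\sm K$ and an edge $wz$ with $z\in V(P)$, such that $\ell(R)\equiv L\pmod\sigma$. We show that
\begin{equation}\label{bottom}
\ell(R)\ge L-\sigma(k-2).
\end{equation}
This is clear if $\ell(R)\ge\ell(P_0)$. Otherwise $R$ has fewer than $c$ vertices outside $F\sm K$, and $\ell(P_0)-\ell(R)\le c$. Choose $c$ tight neighbors of $z$ outside $R$. If $\sigma=1$, by \eqref{miss} we can choose them greedily to form a clique with $w$. If $\sigma=2$, they and $w$ have at least $k/2$ common neighbors in $Q$. In both cases we can lengthen the edge $wz$ by $\sigma i$ for each $i\le c$. So all of $\ell(R),\ell(R)+\sigma,\dots,L$ occur, and \eqref{bottom} follows.

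(1) Suppose that $r(w)=0$, and let $z_1,z_2$ be the first and last neighbors of $w$ on $P$. If $\sigma=1$, then $w$ lies between them and $\ell(z_1Pz_2)\ge k+1$. If $\sigma=2$, then $\ell(z_1Pz_2)\ge2k$ by parity. Thus $xPz_1\,w\,z_2Py$ has length at most $L-\sigma(k-1)$, contrary to \eqref{bottom}.

(2) Let $P'$ be $P_0$ with $ab$ replaced by $Q'$. It contains at least $k$ neighbors of $w$; let $z_1,z_2$ be the first and last. Since $G+xy$ is $2$-connected, $p$ has a neighbor $p'\ne w$. Suppose that $p'\in V(P')$. Then $p'\in K\cup V(Q')$ by \eqref{K}. By Claim~\ref{cl:parity}, applied to shortcuts of $P'$, the positions of the neighbors of $w$ on $P'$ have the same parity, and that of $p'$ has the other parity.

In particular, $\ell(z_1P'z_2)\ge2k-2$. Applying \eqref{bottom} to $xP'z_1\,w\,z_2P'y$ gives $\ell(P')=L$ and $\ell(z_1P'z_2)=2k-2$. So $w$ is adjacent to every second vertex of $z_1P'z_2$. If $P'$ has an edge $p'z$ with $z\in N(w)$, replacing it by $p'pwz$ shows that $L+2$ occurs, a contradiction. Otherwise, by symmetry, $p'$ precedes $z_1$ by at least three edges. Then $xP'p'\,p\,w\,z_2P'y$ has length at most $L-2(k-1)$, contrary to \eqref{bottom}.
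\end{proof}

Call $w\in H$ \textit{close} if $r(w)\le200c_1+6$. Let $M$ be the set of close vertices in $Z$, and let $S$ be the set of edges of $Q$ with both ends in $H$. Put $m=|M|$ and $s=|S|$. If $\sigma=1$, then $M=\emptyset$ by \eqref{max} and \eqref{miss}.

We shall balance heavy vertices against vertices outside $Q$. A \textit{system} consists of a set $W\subseteq(H\cap V(Q))\cup M$ containing all but $O(1)$ vertices of $M$, and disjoint sets $Y_w$ $(w\in W)$ such that
\begin{itemize}
\item $w\in Y_w\subseteq Z\cup\{w\}$, $|Y_w|\le3$, and $G[Y_w]$ is connected;
\item all but $O(1)$ vertices of $Z$ have neighbors in at most two of the sets $Y_w\cap Z$.
\end{itemize}
Its \textit{weight} is $\nu=\sum_{w\in W}(|Y_w|-1)$. Let $U$ be the set of vertices outside $Q$ and all $Y_w$.

\begin{claim}\label{cl:count}
For every system, $2h-n\le s+m-\nu-|U|/2+O(1)$.
\end{claim}

\begin{proof}
Let $A_1$ be the set of vertices of $(H\cap Z)\sm M$ with neighbors in at most two sets $Y_w\cap Z$. Each has at least $200c_1$ neighbors in $U\cap Z$. By Claim~\ref{cl:sparse}, $100c_1|A_1|\le c_1(|A_1|+|U|)$.

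Let $A_2$ be the set of heavy vertices that are not near; it is empty in (a). A vertex $z\in A_2$ has fewer than $\alpha k$ neighbors in $D$ and at most $k/20$ in $Q-V(D)$. It has neighbors in fewer than $k/20+\alpha k+2$ sets $Y_w$. Otherwise, by Claim~\ref{cl:Q}, at least $\alpha k$ of these sets avoid $z$ and have $w\in V(D)\cup M$. Since each vertex of $M$ has at least $k/2$ neighbors in $D$, they would give a fan of $z$. Thus $z$ has at least $k/2$ neighbors in $U\sm V(D)$. The hypothesis of (b) now gives $k|A_2|/4\le k(|A_2|+|U|)/200$.

Hence $|A_1|+|A_2|\le|U|/4$. By \eqref{K}, only $O(1)$ vertices of $F$ are near, so
\[
h\le|H\cap V(Q)|+m+|U|/4+O(1),\qquad n\ge|Q|+m+\nu+|U|-O(1).
\]
The vertices of $H$ form $|H\cap V(Q)|-s$ maximal subpaths of $Q$, each followed by a vertex outside $H$. So $|Q|\ge2|H\cap V(Q)|-s$, and the claim follows.
\end{proof}

A \textit{link} is a path of length between $2$ and $6$ with inner vertices in $Z$. Orient $Q$ from $a$ to $b$, and write $w^+$ for the successor of $w$. Consider three operations on $Q$.
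\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} If $\sigma=1$, delete an edge of $S$.
\item\label{S2} Delete disjoint edges $w_1w_1^+,w_2w_2^+\in S$ with $w_1,w_2$ in the same class. Add a link joining $w_1$ to $w_2$, or one joining $w_1^+$ to $w_2^+$.
\item\label{S3} If $\sigma=2$, take two vertices of $M$ in the same class. Delete an inner vertex of $Q$ whose two neighbors on $Q$ are adjacent to both of them, and attach one to each neighbor. Such an inner vertex exists by \eqref{miss}.
\end{enumerate}
Each operation gives two disjoint paths starting at $a$ and $b$. Their other ends, the \textit{tips}, lie in $H$ and in the same class $B$. We call this pair a \textit{split}. We use the same name for any pair of disjoint paths from $a$ and $b$ that has the same vertex set and has its tips in $H\cap B$.

The vertex set $V^*$ of a split has at most five vertices outside $Q$, omits at most $\sigma-1$ vertices of $Q$, and satisfies $|V^*|\ge|Q|+\sigma-1$. Put $Z^*=V(G)\sm(F\cup V^*)$. A vertex of $V(Q)\cap B$ is \textit{good} if it is an inner vertex of one of the two paths and its two neighbors on that path are adjacent to both tips. By \eqref{miss}, if $r(e)\le\mu$ for both tips $e$, then
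\begin{equation}\label{good}
\text{all but $4\mu+O(1)$ vertices of $V(Q)\cap B$ are good.}
\end{equation}

\begin{claim}\label{cl:rotate}
Let $w,w'$ be distinct good vertices of a split.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item They are the tips of two disjoint paths from $a$ and $b$ with vertex set $V^*$.
\item They are not joined by a path of length between $2$ and $6$ with inner vertices in $Z^*$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $e$ be a tip. If $w$ lies on the path ending in $e$, let $w^\circ$ be its predecessor on that path; otherwise let $w^\circ$ be its successor on the other path. Replacing the edge $ww^\circ$ by $ew^\circ$ makes $w$ a tip instead of $e$. We call this an \textit{exchange}. It changes only the neighbors of $e,w,w^\circ$ on the paths.

If $w,w'$ are consecutive on a path, let $w$ be the earlier one and let $e$ be the tip of that path. So we can ensure that $w^\circ\ne w'$, and then exchange the other tip for $w'$. This proves (1). Adding a path as in (2) would give a usable path that contradicts \eqref{max}, with $i-j\ge\sigma$ and $j\le\sigma-1$.
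\end{proof}

We now distinguish two cases.

\medskip\noindent\textbf{Case 1.} Some split has two close tips.

\smallskip
Fix such a split. By \eqref{good}, all but $O(1)$ vertices of $V(Q)\cap B$ are good.

Suppose first that $\sigma=1$. Make two adjacent good vertices the tips and join them. By \eqref{max}, $V^*=V(Q)$. Let $W$ be the set of good vertices in $H\sm X_0$. By Claim~\ref{cl:tight}~(1), we can let $Y_w$ consist of $w$ and one neighbor in $Z$. By Claim~\ref{cl:rotate}~(2), this is a system. Its weight is at least $s-O(1)$, and $m=0$. So Claim~\ref{cl:count} finishes the proof.

Now let $\sigma=2$. For a good vertex $g$, exchange one tip for $g$, delete $g$, and join its neighbor to the other tip. This gives a usable path $Q_g$ with vertex set $V^*\sm\{g\}$. By \eqref{max} and parity, the split cannot arise from a link of length greater than two. Hence $\ell(Q_g)=\ell(Q)$, and all vertices of $V^*\sm V(Q)$ and of $V(Q)\sm V^*$ are in $B$.

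Every vertex of $M\sm V^*$ lies in $B$, since otherwise it would be adjacent to two good vertices, contrary to Claim~\ref{cl:rotate}~(2). Let $W_0$ consist of $M\sm V^*$ and the good vertices. By \eqref{miss}, a vertex of $M\sm V^*$ can be substituted in the split for all but $O(1)$ of the good vertices, and then its two neighbors are adjacent to both tips. After at most two such substitutions, the proof of Claim~\ref{cl:rotate} applies, now with $i-j\ge2$ and $j\le3$. Since $W_0$ is independent by parity, we conclude that
\begin{equation}\label{far}
\parbox{0.84\textwidth}{no two vertices of $W_0$ are joined by a path of length at most $6$ with inner vertices in $Z^*$.}
\end{equation}

Let $w\in(W_0\cap H)\sm X_0$. By parity, its neighbors in $Z$ lie in $Z^*$. If $r(w)\ge2$, let $Y_w$ consist of $w$ and two of them. Otherwise $w$ has exactly one neighbor $p$ in $Z$. Apply Claim~\ref{cl:tight}~(2) to $Q_g$, where $g=w$ if $w$ is good and $g$ is any good vertex otherwise. We obtain a neighbor $p'\ne w$ of $p$ outside $F\cup V(Q_g)$. By \eqref{far}, $p'\ne g$, so $p'\in Z^*$. Put $Y_w=\{w,p,p'\}$.

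By \eqref{far}, the sets $Y_w$ are disjoint, and no vertex of $Z^*$ has neighbors in two of them. Discard the set, if any, that contains a vertex of $V(Q)\sm V^*$. What remains is a system. Every edge of $S$ has an end in $B$, so its weight is at least
\[
2\bigl(|H\cap V(Q)\cap B|+m\bigr)-O(1)\ge s+m-O(1).
\]
Again Claim~\ref{cl:count} finishes the proof.

\medskip\noindent\textbf{Case 2.} No split has two close tips.

\smallskip
By \ref{S3}, $m\le2$. Claim~\ref{cl:count} for the empty system gives $2h-n\le s-|Z|/2+O(1)$. So we may assume that $|Z|\le2s$ and that $s$ exceeds any prescribed constant. Call $w\in H$ \textit{small} if $r(w)\le s/100$.

No split has two small tips. Otherwise, by \eqref{good}, at least $s/4$ vertices of $H$ are good. Their neighborhoods in $Z\sm V^*$ are disjoint by Claim~\ref{cl:rotate}~(2). So two of them have at most $16$ neighbors there, and hence are close. By Claim~\ref{cl:rotate}~(1) they are the tips of a split, contrary to the assumption of Case~2.

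Let $S'$ be a set of at least $s/2$ edges of $S$, all in odd or all in even positions on $Q$. By \ref{S2}, if two edges of $S'$ have small second ends, then no link joins their first ends. The same holds with first and second interchanged. Since $|Z|\le2s$, at most $400$ edges of $S'$ have exactly one small end.

An edge $ww^+\in S'$ with no small end gives at least $(s/100)(s/100-1)$ ordered pairs of distinct vertices $z,z'\in Z$ with $z\in N(w)$ and $z'\in N(w^+)$. No pair comes from two edges $w_1w_1^+$ and $w_2w_2^+$, taken in this order on $Q$, since otherwise
\[
aQw_1\,z\,w_2Qw_1^+\,z'\,w_2^+Qb
\]
contradicts \eqref{max}. As there are at most $4s^2$ pairs, only $O(1)$ edges of $S'$ have no small end.

Thus all but $O(1)$ edges of $S'$ have two small ends outside $X_0$. By \ref{S1}, this forces $\sigma=2$. Let $W$ be the set of ends of these edges, and let $Y_w$ consist of $w$ and one neighbor in $Z$. No link joins two vertices of $W$ in the same class, and by parity vertices in different classes have no common neighbor in $Z$. Hence this is a system. Its weight is $2|S'|-O(1)\ge s-O(1)$, so $2h-n\le O(1)$ by Claim~\ref{cl:count}.

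This completes the proof of Proposition~\ref{prop}.\hfill$\square$

\subsection{Reduction to one cluster}

Part (a) of Proposition~\ref{prop} supplies the rich clusters needed in part (b).

\begin{lemma}\label{lem:rich}
For $0<\gamma\le1/200$ there is $\alpha$ with the following property. Let $(G,x,y)$ be a $2$-connected rooted graph without $k$ admissible $(x,y)$-paths. If at least half of the vertices of a nonempty subgraph $G'$ have degree at least $k$ in $G'$, then $G'$ contains a $\gamma$-rich $\alpha$-cluster.
\end{lemma}

\begin{proof}
Put $\theta=\gamma/10$, and let $h'$ be the number of vertices of degree at least $k$ in $G'$. Delete each other vertex independently with probability $\theta$. The expected order of the remaining graph is at most $(2-\theta)h'$. By Chebyshev's inequality, the expected number of its vertices of degree at least $(1-2\theta)k$ is at least $(1-1/(\theta k))h'$. So in some outcome these vertices form a proportion greater than $1/2+\theta/8$. Lemma~\ref{lem:conn} with $\delta=\theta/24$ gives a subgraph $G_1$ of connectivity at least $\theta k/240$ in which a proportion at least $1/2+\theta/12$ of the vertices have degree at least $(1-3\theta)k$.

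Let $\alpha_1$ be given by Lemma~\ref{lem:exist} for $\eta=\theta/10$, and put $t=\lceil2/\alpha_1\rceil$. Then $G_1$ does not contain $t$ disjoint $\alpha_1$-clusters. Indeed, join $x,y$ by disjoint paths to $G_1$, meeting it only in their ends $u,v$. By \ref{HT} applied to $G_1+uv$, some $(u,v)$-path of $G_1$ would contain an edge of each cluster, contrary to Lemma~\ref{lem:series}.

Let $X$ be the vertex set of a maximal family of disjoint $\alpha_1$-clusters in $G_1$. Then $|X|\le\Lambda k$ with $\Lambda=t/\alpha_1$. By Lemma~\ref{lem:exist}, at most $|G_1|/10$ vertices of $G_1-X$ have degree at least $\theta k$ in $G_1-X$.

If $|G_1|\le100\Lambda k$, put $D=G_1$. Otherwise at least $30\Lambda k$ vertices of $G_1-X$ have at least $(1-4\theta)k$ neighbors in $X$. Let $D$ be given by Lemma~\ref{lem:conn}, with the same $\delta$, in the graph induced by $X$ and $\lceil9\Lambda k\rceil$ of these vertices. In both cases $D$ is an $\alpha$-cluster, for some $\alpha$ depending only on $\gamma$. Moreover, at least $(1/2+\theta/12)|D|$ of its vertices have degree at least $(1-5\theta)k$ in $D$.

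In particular, the average degree of $D$ is at least $k/4$. Put $k'=\lceil(1-\gamma)k\rceil$. If $|X'|\le\sqrt k$, then $D-X'$ is an $(\alpha/2)$-cluster with respect to $k'$, in which a proportion at least $1/2+\theta/20$ of the vertices have degree at least $k'+\sqrt{k'}$. By Proposition~\ref{prop}~(a), any two of its vertices are joined in it by $k'$ admissible paths.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{thm:rooted}.}
Suppose that $G$ does not contain $k$ admissible $(x,y)$-paths. Let $\alpha_0\le1/100$ be given by Lemma~\ref{lem:exist} for $\eta=1/100$, and put $\gamma=\alpha_0/2$. Let $\alpha$ be given by Lemma~\ref{lem:rich}, and $C_0$ by Proposition~\ref{prop}. A \textit{rich cluster} now means a $\gamma$-rich $\alpha$-cluster.

Every nonempty set $I\subseteq V(G)\sm\{x,y\}$ has $|N(I)|\ge2$. Call $I$ a \textit{side} for a rich cluster $D$ if $|N(I)|=2$ and $I$ meets $D$. Then $D$ is contained in $G_I=G[I\cup N(I)]$. The set $V(G)\sm\{x,y\}$ is a side for every $D$, so inclusion-minimal sides exist.

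\begin{claim}\label{cl:side}
If $I$ is a minimal side for $D$, then every subgraph of $G_I-V(D)$ has average degree less than $k/100$. Moreover, at most $|G_I|/2+C_0$ vertices of $I$ have degree at least $k+1$.
\end{claim}

\begin{proof}
Let $N(I)=\{u,v\}$. The rooted graph $(G_I,u,v)$ is $2$-connected, and $\{x,y\}$ is joined to $\{u,v\}$ by two disjoint paths avoiding $I$. So $G_I$ does not contain $k$ admissible $(u,v)$-paths. By Lemma~\ref{lem:exist} and Proposition~\ref{prop}~(b), it suffices to show that $G_I-V(D)$ contains no $\alpha_0$-cluster.

Suppose that $D_1$ is one. Let $R$ be a shortest $(u,v)$-path of $G_I$ through a fixed edge $f\ne uv$ of $D_1$. By Lemma~\ref{lem:short}, it has $O(1)$ vertices in $D\cup D_1$. If a set $X$ of at most two vertices separated $D$ from $R\cup D_1$ in $G_I$, the component of $G_I-X$ containing $D-X$ would give a smaller side. Hence there are three disjoint, possibly trivial, paths from $D$ to $R\cup D_1$, each meeting $D$ only in its first vertex and $R\cup D_1$ only in its last.

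By routing in $D_1$, replace $f$ so that the resulting path $R'$ contains all three last vertices. Fix an edge $f'$ of $D_1$ on $R'$. One of the two segments between consecutive last vertices avoids $f'$. Replace this segment by the two corresponding paths, joined by routing in $D$. We obtain a $(u,v)$-path with an edge in $D$ and an edge in $D_1$. Lemma~\ref{lem:series} gives $(1-\gamma)k+\alpha_0k/2=k$ admissible paths, a contradiction.
\end{proof}

\begin{claim}\label{cl:disjoint}
Let $I,I'$ be minimal sides for rich clusters $D,D'$, respectively. If $D'$ avoids $I$, then $I\cap I'=\emptyset$.
\end{claim}

\begin{proof}
The clusters share at most two vertices, so $D-V(D')$ has average degree at least $k/5$. By Claim~\ref{cl:side} for $I'$, the cluster $D$ is not contained in $G_{I'}$, and therefore avoids $I'$. Thus $A=I\sm(I'\cup N(I'))$ meets $D$, and $A'=I'\sm(I\cup N(I))$ is nonempty. We have
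\[
N(A)\subseteq(N(I)\sm I')\cup(I\cap N(I')),\qquad
N(A')\subseteq(N(I')\sm I)\cup(I'\cap N(I)).
\]
So $|N(A)|+|N(A')|\le4$, and hence $|N(A)|=2$. By minimality, $A=I$.
\end{proof}

Take a maximal family of disjoint sets $I_1,\dots,I_t$, each a minimal side for some rich cluster. Each has at least $k/5$ vertices, so $t\le5n/k$. By Claim~\ref{cl:disjoint}, $G'=G-\bigcup_iI_i$ contains no rich cluster. By Lemma~\ref{lem:rich}, fewer than half of its vertices have degree at least $k$ in $G'$. At most $2t$ vertices of $G'$ have a different degree in $G$. By Claim~\ref{cl:side}, the number of vertices of degree at least $k+1$ in $G$ is therefore less than
\[
\frac{|G'|}2+2t+\sum_{i=1}^t\Bigl(\frac{|I_i|+2}2+C_0\Bigr)
\le\Bigl(\frac12+\frac{5(C_0+3)}k\Bigr)n.
\]
This proves Theorem~\ref{thm:rooted}.\hfill$\square$

\medskip
It remains to deduce the result on cycles.

\medskip\noindent\textit{Proof of Theorem~\ref{thm:cycles}.}
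Suppose that $G$ does not contain $k$ admissible cycles. Call a vertex \textit{heavy} if its degree is at least $k+1$, and \textit{light} otherwise. Let $h$ and $l$ be the numbers of heavy and light vertices. Choose a root in each component. The \textit{top} of a block is its vertex nearest to the root, and the other vertices of the block are \textit{children} of the top. A \textit{leaf} is a vertex without children.

Call a block \textit{large} if it has at least $k/2$ vertices. There are at most $3n/k$ large blocks, and their orders sum to at most $2n$. Let $W$ be the set of non-top vertices of large blocks. A heavy vertex outside $W$ has more than $k/2$ children, so there are at most $2n/k$ such vertices. Partition $W$ into the set $W_1$ of heavy leaves, the set $W_2$ of light leaves, and the set $W_3$ of non-leaves.

Apply Theorem~\ref{thm:paths} to the ends of an edge in a large block $B$. Since admissible paths between them would give admissible cycles, fewer than $(1/2+C/k)|B|$ vertices have degree at least $k+1$ in $B$. Summing over the large blocks gives
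\[
|W_1|\le|W_2|+|W_3|+O(n/k).
\]

From each vertex of $W_3$, pass repeatedly to a child until a leaf or the top of a large block is reached, possibly at the start. All later vertices of this sequence lie outside $W$, so different starting vertices give different final vertices. A final leaf lies only in a block that is not large, so it is light. Hence $|W_3|\le l-|W_2|+3n/k$. Consequently
\[
h\le|W_1|+|W_3|+2n/k\le|W_2|+2|W_3|+O(n/k)\le2l+O(n/k).
\]
As $h+l=n$, we obtain $h\le2n/3+O(n/k)$, as required.\hfill$\square$

\end{document}
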